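\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\bo}{\mathfrak b}
\newcommand{\fG}{\mathfrak G}
\newcommand{\G}{\mathcal G}
\newcommand{\V}{\mathcal V}
\newcommand{\ot}{\otimes}
\newcommand{\vac}{\mathbf 1}
\newcommand{\ii}{\mathrm i}
\newcommand{\al}{\alpha}
\newcommand{\ve}{\varepsilon}
\newcommand{\bD}{\bar\Delta_0}
\DeclareMathOperator{\Cur}{Cur}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

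\title[Quantization of Lie conformal bialgebras]{Coproducts on enveloping vertex algebras and quantization of Lie conformal bialgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every Lie bialgebra can be quantized, by a theorem of Etingof and Kazhdan. We show that the vertex algebra analogue of this theorem is false: the current algebra of the standard Borel subalgebra of a certain Kac-Moody algebra of rank four is a Lie conformal bialgebra with no quantization, even modulo $\hbar^3$. On the other hand, we quantize every Lie conformal bialgebra of Borel type that is free of finite rank, together with its double. The quantized double has a universal $R$-matrix and is a twist of the Knizhnik-Zamolodchikov associator. In particular, the level zero affine vertex algebra of each simple Lie algebra carries a quasitriangular coproduct with values in the ordinary tensor product.
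\end{abstract}

\maketitle

\section{Introduction}

Let $\g$ be a Lie algebra over $\C$, and let $V_{\hat\g}^0$ be its affine vertex algebra of level zero. The diagonal action of the currents defines a vertex algebra homomorphism $V_{\hat\g}^0\to V_{\hat\g}^0\ot V_{\hat\g}^0$. More generally, the enveloping vertex algebra $V(L)$ of a Lie conformal algebra $L$ is a cocommutative vertex bialgebra (\cite{Li,HLX}). In a formal deformation of $V(L)$, the first order failure of cocommutativity makes $L$ a \emph{Lie conformal bialgebra} in the sense of Liberati \cite{Lib}. The quantization problem asks whether every Lie conformal bialgebra arises in this way.

For ordinary Lie bialgebras of any dimension, Etingof and Kazhdan gave a positive answer \cite{EK1}. On the vertex algebra side there are particular constructions. Quantum affine vertex algebras were introduced in \cite{EK5} by means of $R$-matrices. Kong constructed them from Drinfeld currents for all symmetrizable Kac-Moody algebras \cite{K1}, and gave them a coassociative coproduct \cite{K2}. This coproduct is defined by formulas on generators, and it takes values in a twisted tensor product of nonlocal vertex algebras. Integral formulas for the $R$-matrix of Drinfeld's current coproduct were studied in \cite{DKP}. Quantization of a general Lie conformal bialgebra was recently formulated by Fang and Ikeda \cite{FI}; see \cite{BN} for the related problem for Poisson vertex algebras. We know of no earlier general existence theorem, and of no counterexample.

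This paper gives both. Say that $L$ is of \emph{Borel type} if it is $\N$-graded and its bracket and cobracket vanish on the part of degree zero. We prove that $L$ can be quantized if it is of Borel type and free of finite rank over $\C[\partial]$ (Theorem \ref{thm:borel}). Its double can be quantized as well, with a universal $R$-matrix, and the result is a twist of the Knizhnik-Zamolodchikov (KZ) associator (Theorem \ref{thm:double}). This is a vertex form of the Drinfeld-Kohno theorem. It applies to $V_{\hat\g}^0$ for every finite dimensional simple $\g$, and no twisted tensor product is needed. We then prove that finiteness of the rank cannot be dropped. The current algebra of the standard Borel subalgebra of a Kac-Moody algebra is finitely generated and of Borel type, yet for a suitable Cartan matrix it has no quantization (Theorem \ref{thm:no}). Thus the quantization problem has a negative answer. We do not decide whether every Lie conformal bialgebra of finite rank can be quantized. Nor do we compare our coproduct with that of \cite{K2}, which is also defined at nonzero levels.

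Our twist comes from the dynamical KZ equation \cite{FMTV}. For enveloping algebras of simple Lie algebras, this construction and the identification of the $R$-matrix with a Stokes matrix are due to Toledano Laredo and Xu \cite{TL,TLX}, following Boalch \cite{Bo}. It can be carried over to vertex algebras because it uses only zero modes of elements whose two legs lie in different tensor factors. Cutting out a subbialgebra by the legs of an $R$-matrix is an idea of \cite{EK1}. The counterexample was suggested by the wheel conditions in shuffle algebras (see \cite{Ne}), and its obstruction is akin to the two-loop anomaly in \cite{CWY}. Neither is used in the proof.

Section \ref{sec:va} recalls Lie conformal bialgebras and their doubles. Section \ref{sec:bialg} defines quantizations and twists. The twist is constructed in Section \ref{sec:twist}, and the existence theorems are proved in Section \ref{sec:quant}. Section \ref{sec:no} contains the counterexample and is independent of Sections \ref{sec:twist} and \ref{sec:quant}.

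We write $\N$ for the set of nonnegative integers, $\ii=\sqrt{-1}$, $u\wedge v=u\ot v-v\ot u$ and $u\odot v=u\ot v+v\ot u$.

\section{Vertex algebras and Lie conformal bialgebras}\label{sec:va}

In a vertex algebra (VA) we write $Y(u,z)=\sum_n u_{(n)}z^{-n-1}$. The vacuum is $\vac$ and the canonical derivation is $\partial$. We use the following identities freely \cite{Kac2}:
\begin{align*}
&[u_{(m)},v_{(n)}]=\sum_{j\ge0}\binom mj(u_{(j)}v)_{(m+n-j)},
&&(\partial u)_{(n)}=-nu_{(n-1)},\\
&u_{(n)}v=\sum_{j\ge0}(-1)^{n+j+1}\frac{\partial^j}{j!}v_{(n+j)}u,
&&(u\ot v)_{(n)}=\sum_{m\in\Z}u_{(m)}\ot v_{(n-m-1)}.
\end{align*}

All Lie conformal algebras $L$ below are free over $\C[\partial]$. Let $\Lie(L)$ be the Lie algebra of modes of $L$, and let $V(L)$ be the enveloping VA. The $V(L)$-modules are the restricted $\Lie(L)$-modules. There are VA homomorphisms $\Delta_0:V(L)\to V(L)\ot V(L)$ and $\ve:V(L)\to\C$ such that
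\[
\Delta_0a=a\ot\vac+\vac\ot a,\qquad \ve(a)=0\qquad\text{for }a\in L.
\]
By the PBW theorem, $V(L)$ is isomorphic to the symmetric algebra $S(L)$ as a coalgebra. Set $\bD v=\Delta_0v-v\ot\vac-\vac\ot v$. We need two standard facts about this coalgebra. First, $\ker\bD=L$. Second, a symmetric element of $\ker\ve\ot\ker\ve$ that is killed by $\bD\ot1-1\ot\bD$ lies in the image of $\bD$.

\begin{de}
A \emph{Lie conformal bialgebra} \cite{Lib} is a Lie conformal algebra $L$ with a $\C[\partial]$-linear Lie cobracket $\delta:L\to L\ot L$ such that
\[
\delta(a_{(n)}b)=(\Delta_0a)_{(n)}\delta(b)+\delta(a)_{(n)}\Delta_0b\qquad\text{for }a,b\in L,\ n\in\N.
\]
It is of \emph{Borel type} if $L=\bigoplus_{n\in\N}L_n$, the maps $\partial$, $\delta$ and the products preserve the degree, $L_0$ is abelian, and $\delta(L_0)=0$.
\end{de}

For a Lie algebra $\g$, the current algebra $\Cur\g=\C[\partial]\ot\g$ has $x_{(0)}y=[x,y]$ and $x_{(n)}y=0$ for $x,y\in\g$ and $n>0$. We have $V(\Cur\g)=V_{\hat\g}^0$. If $\g$ is a Lie bialgebra, then $\Cur\g$ is a Lie conformal bialgebra.

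\begin{de}
A \emph{polarized pair} $(D,r)$ consists of a $\Z$-graded Lie conformal algebra $D$ with $D_0$ abelian, and an element $r\in\bigoplus_{n\in\N}D_n\ot D_{-n}$ such that $(r+r^{21})_{(0)}\Delta_0a=0$ for all $a\in D$. We set $\delta_r(a)=r_{(0)}\Delta_0a$.
\end{de}

For example, let $\g$ be a finite dimensional simple Lie algebra with its principal grading, and let $r$ be the standard $r$-matrix. Then $(\Cur\g,r)$ is a polarized pair, and $\delta_r$ is the standard cobracket.

The other example is Liberati's double \cite{Lib}. Let $L$ be a Lie conformal bialgebra with a finite $\C[\partial]$-basis $\{e_a\}$, and let $L^*$ be its conformal dual. Then $D=L\oplus L^*$ is a Lie conformal algebra, whose bracket is given by that of $L$, the dual of $\delta$, and the two coadjoint actions. With a suitable sign for the dual basis $\{e^a\}$, the element $r=\sum_ae_a\ot e^a$ satisfies
\begin{equation}\label{eq:double}
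(r+r^{21})_{(0)}\Delta_0(D)=0,\qquad \delta_r|_L=\delta.
\end{equation}
If $L$ is of Borel type, take the $e_a$ homogeneous and put $L_n^*$ in degree $-n$. Then $D_0=L_0\oplus L_0^*$ is abelian, so $(D,r)$ is a polarized pair.

\section{$\hbar$-adic vertex bialgebras and twists}\label{sec:bialg}

An \emph{$\hbar$-adic VA} is a topologically free $\C[[\hbar]]$-module $\V$ with compatible structures of VAs over $\C[[\hbar]]$ on all $\V/\hbar^n\V$. It is an \emph{$\hbar$-adic vertex bialgebra} if it has a coassociative coproduct $\Delta:\V\to\V\widehat\ot\V$ and a counit, both of which are homomorphisms. We write $\Delta^{(k)}$ for the iterated coproduct with values in the $k$-th tensor power, with $\Delta^{(1)}=\mathrm{id}$.

\begin{de}[cf. \cite{FI}]
A \emph{quantization} of $(L,\delta)$ is an $\hbar$-adic vertex bialgebra $\V$ with an isomorphism of vertex bialgebras $\V/\hbar\V\cong V(L)$, such that $\hbar^{-1}(\Delta-\Delta^{\rm op})$ induces $\delta$ on $L$. A \emph{quantization modulo $\hbar^3$} is defined in the same way, with $\V$ a free $\C[\hbar]/\hbar^3$-module.
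\end{de}

Let $V=V(D)$ for a Lie conformal algebra $D$. The space $\fG_k=V^{\ot k}/\partial V^{\ot k}$ is a Lie algebra with bracket $u_{(0)}v$. It acts by zero modes on every $V^{\ot k}$-module, and by derivations on $V^{\ot k}$. Hence the group
\[
\G_k=\exp(\hbar\fG_k[[\hbar]])\subset U(\fG_k)[[\hbar]]
\]
acts on $V^{\ot k}[[\hbar]]$ by automorphisms. Homomorphisms between tensor powers of $V[[\hbar]]$ induce homomorphisms between these groups, compatible with the actions. This gives a meaning to $g^{21}$, $g^{13}$, $g^{12,3}=(\Delta_0\ot1)g$ and $g^{1,23}=(1\ot\Delta_0)g$ for $g$ in $\G_2$ or $\fG_2$.

Let $t\in\fG_2$ be the class of a symmetric element of $D\ot D$, and assume that $t$ kills $\Delta_0(D)$. Then $t$ kills $\Delta_0(V)$, so
\begin{equation}\label{eq:braid}
[t^{12},u^{12,3}]=0=[t^{23},u^{1,23}]\qquad\text{for }u\in\fG_2.
\end{equation}
Since $t^{12,3}=t^{13}+t^{23}$, the $t^{jk}$ satisfy the infinitesimal braid relations. Put $\eta=\hbar/2\pi\ii$. Let $G$ be a $\G_3$-valued solution, for $x,y>0$, of the KZ equation
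\[
dG=\eta\big(t^{12}d\log x+t^{23}d\log y+t^{13}d\log(x+y)\big)G.
\]
Set
\begin{equation}\label{eq:const}
\begin{aligned}
c'(G)&=\lim_{y\to0}\lim_{x\to0}y^{-\eta t^{12,3}}x^{-\eta t^{12}}G,\\
c''(G)&=\lim_{x\to0}\lim_{y\to0}x^{-\eta t^{1,23}}y^{-\eta t^{23}}G.
\end{aligned}
\end{equation}
The KZ associator is $\Phi=c''(G)c'(G)^{-1}$. By \cite{Dr}, it is a series in the $t^{jk}$, and together with $R_0=e^{-\hbar t/2}$ it satisfies
\begin{equation}\label{eq:hex}
\begin{aligned}
R_0^{12,3}&=\Phi^{312}R_0^{13}(\Phi^{132})^{-1}R_0^{23}\Phi,\\
R_0^{1,23}&=(\Phi^{231})^{-1}R_0^{13}\Phi^{213}R_0^{12}\Phi^{-1}.
\end{aligned}
\end{equation}

\begin{de}
A \emph{twist} is an element $J\in\G_2$ with $(\ve\ot1)J=(1\ot\ve)J=1$ and
\begin{equation}\label{eq:twist}
J^{12}J^{12,3}=J^{23}J^{1,23}\Phi.
\end{equation}
\end{de}

\begin{prop}\label{prop:twist}
Let $J$ be a twist. Set $\Delta=J\circ\Delta_0$ and $R=J^{21}R_0J^{-1}$. Then $(V[[\hbar]],\Delta,\ve)$ is an $\hbar$-adic vertex bialgebra, and
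\begin{equation}\label{eq:qt}
R\circ\Delta=\Delta^{\rm op},\qquad(\Delta\ot1)R=R^{13}R^{23},\qquad(1\ot\Delta)R=R^{13}R^{12}.
\end{equation}
\end{prop}

\begin{proof}
The map $\Delta$ is a homomorphism with counit $\ve$, and
\[
(\Delta\ot1)\Delta=J^{12}J^{12,3}\Delta_0^{(3)},\qquad(1\ot\Delta)\Delta=J^{23}J^{1,23}\Delta_0^{(3)}.
\]
Each $t^{jk}$ kills the image of $\Delta_0^{(3)}$, so $\Phi$ fixes this image, and $\Delta$ is coassociative. Similarly $R\circ\Delta=J^{21}\circ\Delta_0=\Delta^{\rm op}$.

On $\G_2$, the map $\Delta\ot1$ induces $g\mapsto J^{12}g^{12,3}(J^{12})^{-1}$. Use \eqref{eq:hex}, \eqref{eq:braid}, and \eqref{eq:twist} for the orders $123$ and $312$ of the factors. This gives
\[
(\Delta\ot1)R=J^{31}R_0^{13}\,J^{13,2}(\Phi^{132})^{-1}(J^{1,23})^{-1}\,R_0^{23}(J^{23})^{-1}.
\]
By \eqref{eq:twist} for the order $132$, the three middle factors equal $(J^{13})^{-1}J^{32}$. So the product is $R^{13}R^{23}$. The last identity follows in the same way from the second line of \eqref{eq:hex}.
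\end{proof}

\section{Construction of twists}\label{sec:twist}

Fix a polarized pair $(D,r)$, and let $t\in\fG_2$ be the class of $r+r^{21}$. Write $t=\sum_nt_n$, where $t_n$ is the class of the component in $D_n\ot D_{-n}$. Let $\rho$ be the class of the component of $r$ in $D_0\ot D_0$. Then $t_n^{21}=t_{-n}$ and $t_0=\rho+\rho^{21}$, and the class of $r$ is $\rho+\sum_{n>0}t_n$.

\begin{lem}\label{lem:comm}
The elements $t_0^{jk}$ and $\rho^{jk}$ commute with one another. For $u\in\{t_0,\rho\}$ and $n\in\Z$, we have $[t_n^{12},u^{12,3}]=0=[t_n^{23},u^{1,23}]$.
\end{lem}

\begin{proof}
The VA $V(D_0)^{\ot3}$ is commutative, which gives the first claim. For $a\in D_0$, the element $t_n\cdot\Delta_0a$ is the component of bidegree $(n,-n)$ of $t\cdot\Delta_0a=0$. This gives the second.
\end{proof}

All analysis below takes place modulo a fixed power of $\hbar$, in the finite dimensional algebra generated by the elements $\hbar t_n^{jk}$. These generate a nilpotent ideal. In particular, $u^{\eta t}$ is a polynomial in $\log u$.

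\begin{lem}\label{lem:osc}
Let $I$ be a real interval and let $\tau\ge1$. Let $B(y)=\sum_{0<|n|\le N}e^{\ii ny}b_n(y)$, where the $b_n$ take values in this nilpotent ideal and satisfy
\[
\|b_n(y)\|\le C(|y|+\tau)^{-2/3},\qquad\|b_n'(y)\|\le C(|y|+\tau)^{-4/3}\qquad\text{on }I.
\]
Then every invertible solution of $K'=BK$ has an invertible limit at each infinite end of $I$. Moreover $K(y_1)K(y_2)^{-1}=1+O(\tau^{-1/3})$ for $y_1,y_2\in I$, with a constant depending only on $C$, $N$ and the algebra.
\end{lem}

\begin{proof}
Let $Q=\sum_ne^{\ii ny}b_n/\ii n$ and $\widetilde K=(1-Q)K$. Then $Q=O((|y|+\tau)^{-2/3})$ and
\[
\widetilde K'\widetilde K^{-1}=(B-Q'-QB)(1-Q)^{-1}=O\big((|y|+\tau)^{-4/3}\big).
\]
The integral of the last bound over the real line is $O(\tau^{-1/3})$.
\end{proof}

Consider the equation
\begin{equation}\label{eq:two}
F'(u)=\omega(u)F(u),\qquad\omega(u)=\frac\eta u\sum_ne^{\ii nu}t_n.
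\end{equation}
For a solution on $u>0$, set
\[
F(0)=\lim_{u\to0}u^{-\eta t}F(u),\qquad F(\infty)=\lim_{u\to\infty}u^{-\eta t_0}F(u).
\]
The first limit exists because $\omega-\eta t/u$ is bounded near $0$. The second exists by Lemma \ref{lem:osc}. Thus there is a unique $J_0\in\G_2$ with $F(\infty)=J_0F(0)$ for all solutions. The imaginary part of $\int_0^\infty e^{\ii nu}du/u$ is $\frac\pi2\sgn n$, and its regularized real part is even in $n$. Hence
\begin{equation}\label{eq:first}
J_0-J_0^{21}\equiv\frac\hbar2\sum_n\sgn(n)t_n\mod\hbar^2.
\end{equation}

\begin{prop}\label{prop:J}
Both $J_0$ and $J=e^{\hbar\rho/2}J_0$ are twists.
\end{prop}

\begin{proof}
The counit in either factor kills $\rho$ and all $t_n$, so only \eqref{eq:twist} has to be checked. By Lemma \ref{lem:comm}, passing from $J_0$ to $J$ multiplies both sides of \eqref{eq:twist} on the left by $e^{\hbar(\rho^{12}+\rho^{13}+\rho^{23})/2}$. So it is enough to treat $J_0$.

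Consider, for $x,y>0$, the system
\begin{equation}\label{eq:three}
dG=\big(\omega^{12}(x)dx+\omega^{23}(y)dy+\omega^{13}(x+y)d(x+y)\big)G.
\end{equation}
Its connection form is closed. At each point it is the image of the KZ form under the automorphism of $\fG_3$ that multiplies tridegree $(n_1,n_2,n_3)$ by $e^{\ii(n_1(x+y)+n_2y)}$. Hence it is flat. Let $G$ be a $\G_3$-valued solution.

\emph{Step 1: $x\to0$.} The lim $G_0(y)=\lim_{x\to0}x^{-\eta t^{12}}G$ exists, as in the case of \eqref{eq:two}. By \eqref{eq:braid}, $t^{12}$ commutes with $\omega^{12,3}(y)$, so $G_0'=\omega^{12,3}G_0$. In the notation of \eqref{eq:const}, $G_0(0)=c'(G)$. Therefore
\[
G_0(\infty)=J_0^{12,3}c'(G).
\]

\emph{Step 2: $y\to\infty$.} Put
\[
K(x,y)=x^{-\eta t_0^{12}}y^{-\eta t_0^{23}}(x+y)^{-\eta t_0^{13}}G.
\]
The $t_0^{jk}$ commute, so $(\partial_yK)K^{-1}=\sum_{n\ne0}e^{\ii ny}b_n$. Here $b_n$ is a combination of $1/y$ and $e^{\ii nx}/(x+y)$ whose coefficients are polynomials in $\log x$, $\log y$ and $\log(x+y)$. Lemma \ref{lem:osc} shows that $K(x,\infty)$ exists for each $x$. For $x\ge1$, the lemma applies on $y\ge x$ with $\tau=x$ and with $C$ independent of $x$. Hence
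\begin{equation}\label{eq:diag}
K(x,\infty)K(x,x)^{-1}\to1\qquad\text{as }x\to\infty.
\end{equation}
Set
\[
G_\infty(x)=x^{\eta t_0^{12}}K(x,\infty)=\lim_{y\to\infty}y^{-\eta t_0^{12,3}}G.
\]
By Lemma \ref{lem:comm}, $t_0^{12,3}$ commutes with $\omega^{12}(x)$. Also $\omega^{13}(x+y)=O(1/y)$. So $G_\infty'=\omega^{12}G_\infty$, and \eqref{eq:diag} gives
\[
K_\infty:=\lim_{x\to\infty}K(x,x)=G_\infty(\infty)=J_0^{12}G_\infty(0).
\]

\emph{Step 3: exchange of the limits.} The elements $t^{12}$ and $t_0^{12,3}$ commute. The logarithmic $x$-derivative of $x^{-\eta t^{12}}y^{-\eta t_0^{12,3}}G$ equals
\[
\Ad(x^{-\eta t^{12}})\Big(\omega^{12}(x)-\eta t^{12}/x+\Ad(y^{-\eta t_0^{12,3}})\omega^{13}(x+y)\Big).
\]
This is $O(x^{-1/2})$, uniformly for $x\le1\le y$. So the limits $x\to0$ and $y\to\infty$ commute, that is, $G_\infty(0)=G_0(\infty)$. We obtain $K_\infty=J_0^{12}J_0^{12,3}c'(G)$. The same three steps with the roles of $x$ and $y$ exchanged give $K_\infty=J_0^{23}J_0^{1,23}c''(G)$.

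\emph{Step 4: the origin.} It remains to show that $c''(G)=\Phi c'(G)$. Let $T=t^{12}+t^{13}+t^{23}$, which commutes with each $t^{jk}$. The limit
\[
\bar G(x,y)=\lim_{s\to0}s^{-\eta T}G(sx,sy)
\]
exists and solves the KZ equation. In the coordinates $\xi=x/y$ and $y$, the form in \eqref{eq:three} is $\eta t^{12}d\log\xi+\eta Td\log y$ plus a form holomorphic at $(0,0)$. The residues commute and are nilpotent. Hence
\[
G=P(\xi,y)\xi^{\eta t^{12}}y^{\eta T}c,
\]
with $P$ holomorphic, $P(0,0)=1$ and $c$ constant. Then $\bar G=P(\xi,0)\xi^{\eta t^{12}}y^{\eta T}c$, so $c'(G)=c=c'(\bar G)$. Likewise $c''(G)=c''(\bar G)$. This completes the proof.
\end{proof}

We grade $\fG_2$ and $U(\fG_2)$ by the degree in the first tensor factor, so that $t_n$ has degree $n$.

\begin{prop}\label{prop:stokes}
Let $S=e^{\hbar t_0/2}J_0^{21}e^{-\hbar t/2}J_0^{-1}$. Then $\log S$ has only components of positive degree.
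\end{prop}

\begin{proof}
Continue a solution $F$ of \eqref{eq:two} to $-\pi\le\arg u\le0$, and put $K=u^{-\eta t_0}F$. Since $\omega(-v)=-\omega^{21}(v)$, the function $\widetilde F(v)=F(-v)$ solves $\widetilde F'=\omega^{21}\widetilde F$ for $v>0$. We have
\[
\widetilde F(0)=e^{-\hbar t/2}F(0),\qquad\widetilde F(\infty)=J_0^{21}\widetilde F(0),\qquad K(-\infty)=e^{\hbar t_0/2}\widetilde F(\infty).
\]
Thus $S=K(-\infty)K(+\infty)^{-1}$. Moreover
\[
K'K^{-1}=\sum_{n\ne0}e^{\ii nu}b_n(u),\qquad b_n(u)=\frac\eta u\Ad(u^{-\eta t_0})t_n,
\]
and $b_n(u)$ has degree $n$. Fix $\tau\ge1$. On the segment from $y$ to $y-\ii\tau$, the function $K'K^{-1}$ tends to $0$ as $y\to\pm\infty$. So $K$ has the same limits along the line $u=y-\ii\tau$ as along the real axis.

Let $\sigma_\tau$ be the automorphism that multiplies degree $n$ by $e^{-n\tau}$. On this line, $\sigma_\tau K$ has logarithmic derivative $\sum_{n\ne0}e^{\ii ny}b_n(y-\ii\tau)$. By Lemma \ref{lem:osc}, $\sigma_\tau S\to1$ as $\tau\to\infty$. Therefore $S-1$ has no components of degree $\le0$.
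\end{proof}

\section{Quantization in finite rank}\label{sec:quant}

\begin{thm}\label{thm:double}
Let $(D,r)$ be a polarized pair, and let $J$ be the twist of Proposition \ref{prop:J}. Then $V(D)[[\hbar]]$ with the coproduct $\Delta=J\circ\Delta_0$ is a quantization of $(D,\delta_r)$. The element $R=J^{21}e^{-\hbar t/2}J^{-1}$ satisfies \eqref{eq:qt}, and
\begin{equation}\label{eq:R}
R=e^{-\hbar\rho/2}Se^{-\hbar\rho/2}\equiv1-\hbar r\mod\hbar^2.
\end{equation}
\end{thm}

\begin{proof}
Proposition \ref{prop:twist} gives the bialgebra structure and \eqref{eq:qt}. By \eqref{eq:first}, $J-J^{21}\equiv\frac\hbar2(r-r^{21})$ modulo $\hbar^2$. Since $r+r^{21}$ kills $\Delta_0(D)$, we get $(\Delta-\Delta^{\rm op})a\equiv\hbar\delta_r(a)$ for $a\in D$. The same congruence gives $R\equiv1-\hbar r$. The factorization of $R$ follows from $t_0=\rho+\rho^{21}$ and Lemma \ref{lem:comm}.
\end{proof}

\begin{coro}
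Let $\g$ be a finite dimensional simple Lie algebra. The undeformed VA $V_{\hat\g}^0[[\hbar]]$ has a coproduct that quantizes the standard cobracket, and a universal $R$-matrix that acts on its tensor square by a VA automorphism. The pair $(\Delta,R)$ is a twist of $(\Delta_0,\Phi,e^{-\hbar t/2})$, where $t$ is the zero mode of the Casimir tensor.
\end{coro}

\begin{thm}\label{thm:borel}
Every Lie conformal bialgebra $L$ of Borel type that is free of finite rank over $\C[\partial]$ has a quantization. It can be chosen to be a subbialgebra of the quantization of the double given by Theorem \ref{thm:double}.
\end{thm}

\begin{proof}
Let $(D,r)$ be the double of $L$, with $r=\sum_ae_a\ot e^a$. Write $V=V(D)=\bigoplus_nV_n$ for the grading by degree. Then
\[
W=V(L_0)\oplus\bigoplus_{n>0}V_n
\]
is a vertex subalgebra of $V$, and $W\cap D=L$. Define
\[
H=\{v\in V[[\hbar]]\mid\Delta^{(k)}v\in W^{\ot k}[[\hbar]]\text{ for all }k\ge1\}.
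\]
This is a closed vertex subalgebra, and $\hbar v\in H$ implies $v\in H$. So $H$ is a topologically free direct summand of $V[[\hbar]]$, and $\bar H=H/\hbar H$ is a subalgebra of $V$. For $v\in H$ and $f\in V^*$, coassociativity shows that $(1\ot f)\Delta v$ and $(f\ot1)\Delta v$ lie in $H$. Hence $\Delta H\subset H\widehat\ot H$. By \eqref{eq:double}, it remains to prove that $\bar H=V(L)$.

Let $v\in V$ satisfy $\Delta_0^{(k)}v\in W^{\ot k}$ for all $k$, as every element of $\bar H$ and of $V(L)$ does. If $v$ has PBW degree $k\ge1$, its top symbol is a nonzero multiple of $(1-\vac\ve)^{\ot k}\Delta_0^{(k)}v$. This lies in $D^{\ot k}\cap W^{\ot k}=L^{\ot k}$. We subtract an element of $V(L)$ with the same symbol and use induction on $k$. Thus $\bar H\subset V(L)$.

For the converse, it suffices to show that each $e_a$ lies in $\bar H$. Since $D$ has finite rank, for large $N$ the modes of index $\ge N$ of the elements $e_b$ and $e^b$ span a subalgebra $\mathfrak k$ of $\Lie(D)$. The module $M=U(\Lie(D))\ot_{U(\mathfrak k)}\C$ is restricted. Let $m$ be its generator. By the PBW theorem, there is $f\in M^*$ with $f(m)=0$ and $f(e^b_{(n)}m)=\delta_{ab}\delta_{n0}$ for all $b$ and all $n\ge0$. By \eqref{eq:R},
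\[
R(\vac\ot m)\equiv\vac\ot m-\hbar\sum_b\sum_{n\ge0}\frac{\partial^ne_b}{n!}\ot e^b_{(n)}m\mod\hbar^2.
\]
So $v=-\hbar^{-1}(1\ot f)R(\vac\ot m)$ is congruent to $e_a$ modulo $\hbar$. Denote the position of $M$ by $\infty$. By \eqref{eq:qt},
\[
\Delta^{(k)}v=-\hbar^{-1}(1^{\ot k}\ot f)R^{1\infty}\cdots R^{k\infty}(\vac^{\ot k}\ot m).
\]
Both $\rho$ and the coefficients of $\log S$ are classes of elements of $W\ot V$, the latter by Proposition \ref{prop:stokes}. Their zero modes preserve $W\ot M$. By \eqref{eq:R}, $R$ preserves $(W\ot M)[[\hbar]]$. Therefore $v\in H$.
\end{proof}

\section{A Lie conformal bialgebra with no quantization}\label{sec:no}

Let $\g$ be the Kac-Moody algebra of the generalized Cartan matrix
\[
(a_{ij})=\begin{pmatrix}2&-2&-2&-1\\-2&2&-2&-1\\-2&-2&2&-1\\-1&-1&-1&2\end{pmatrix},
\]
whose determinant is $-112$. Let $\bo=\h\oplus\n$ be its Borel subalgebra, with Chevalley generators $e_i$, simple roots $\al_i$ and simple coroots $\gamma_i$. Let $\{h_i\}$ be the basis of $\h$ dual to $\{\al_i\}$. The standard cobracket of $\bo$ is given by
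\[
\delta(\h)=0,\qquad\delta(e_i)=\gamma_i\wedge e_i.
\]
Graded by height, $\Cur\bo$ is of Borel type. This section is devoted to the following theorem.

\begin{thm}\label{thm:no}
The Lie conformal bialgebra $\Cur\bo$ has no quantization modulo $\hbar^3$. In particular, it has no quantization.
\end{thm}

Put $V=V(\Cur\bo)$. It is graded by the root lattice and by conformal weight. We call these gradings \emph{degree} and \emph{weight}. The space of weight $1$ is $\bo$. The space of weight $2$ is spanned by $\partial\bo$ and the elements $u\cdot v=\frac12(u_{(-1)}v+v_{(-1)}u)$, and $\bD(u\cdot v)=u\odot v$. For $x\in\bo$, write $(1\ot\delta)\delta x=\sum x'\ot x''\ot x'''$. For a coproduct $\Delta$, write $\Delta^\pm=\frac12(\Delta\pm\Delta^{\rm op})$.

The theorem rests on two propositions.

\begin{prop}\label{prop:normal}
Suppose that $\Cur\bo$ has a quantization modulo $\hbar^3$. Then it has one, $\V$, that is graded by degree and weight, with $\hbar$ of degree $0$ and weight $-1$. Moreover, $\bo$ has a homogeneous linear lifting to $\V$ such that, for $x,y\in\bo$,
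\begin{align}
x_{(0)}y&=[x,y]+\hbar\,\partial\kappa(x,y)+\hbar^2\kappa_2(x,y),\label{eq:n0}\\
x_{(1)}y&=\hbar\beta(x,y)+\hbar^2\beta_2(x,y),\label{eq:n1}\\
\Delta^+x&=x\ot\vac+\vac\ot x+\frac{\hbar^2}{12}\sum(x'\cdot x'')\odot x''',\qquad\Delta^-x\equiv\frac\hbar2\delta x\mod\hbar^2.\label{eq:n2}
\end{align}
Here $\kappa$ and $\beta$ take values in $\bo$, and $\kappa_2$ and $\beta_2$ take values in $V$. We have $\kappa(x,y)+\kappa(y,x)=\beta(x,y)$, and there are scalars $c_{ij}=-c_{ji}$ with
\begin{equation}\label{eq:n3}
\beta(e_i,e_j)=2\kappa(e_i,e_j)=c_{ij}[e_i,e_j]\qquad\text{for }i\ne j.
\end{equation}
\end{prop}

\begin{prop}\label{prop:triangle}
In the setting of Proposition \ref{prop:normal}, for distinct $i,j,k$ we have
\[
c_{ij}+c_{jk}+c_{ki}=\pm(a_{ij}+a_{jk}+a_{ki}).
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:no}]
Suppose that a quantization modulo $\hbar^3$ exists, and put $C_{ijk}=c_{ij}+c_{jk}+c_{ki}$. Since $c_{ij}=-c_{ji}$, we have
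\[
C_{123}-C_{124}+C_{134}-C_{234}=0.
\]
By Proposition \ref{prop:triangle}, the four terms are $\pm6,\pm4,\pm4,\pm4$. Their sum is congruent to $2$ modulo $4$, a contradiction.
\end{proof}

\subsection{Proof of Proposition \ref{prop:normal}}
Let $\V$ be any quantization modulo $\hbar^3$.

\emph{Step 1: the degree.} Choose $h\in\h$ such that the $\al_i(h)$ are positive real numbers, linearly independent over $\mathbb Q$. Let $\tilde h\in\V$ be a lift of $h$. The derivation $\tilde h_{(0)}$ is semisimple modulo $\hbar$. Its generalized eigenspaces therefore give a grading $\V=\bigoplus_\al\V_\al$ of VAs that lifts the degree, where $\al\in\sum_i\N\al_i$. The counit vanishes on $\V_\al$ for $\al\ne0$.

Order the degrees by their values on $h$, and filter $\V\ot\V$ by the subspaces of total degree $\ge\al$. All degrees are nonnegative, so $(\Delta\tilde h)_{(0)}$ preserves this filtration. On the graded piece of degree $\al$, its only eigenvalue is $\al(h)$. Since $\Delta$ intertwines $\tilde h_{(0)}$ with $(\Delta\tilde h)_{(0)}$, it maps $\V_\al$ into degrees $\ge\al$. Hence the degree preserving part of $\Delta$ is again a coassociative and counital homomorphism, with the same cobracket. We replace $\Delta$ by this part.

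\emph{Step 2: the weight.} Identify $\V$ with $V\ot\C[\hbar]/\hbar^3$, respecting the degree, the vacuum and the counit. Write $Y=\sum\hbar^nY_n$ and $\Delta=\sum\hbar^n\Delta_n$. Split each pair $(Y_n,\Delta_n)$ into components according to the amount $k$ by which they raise the weight, compared with $(Y_0,\Delta_0)$. The axioms are homogeneous for the weight. So the components of $(Y_1,\Delta_1)$ with $k\le0$ define a first order deformation of $V$.

We claim that this deformation is trivial. The kernel of $\ve$ lies in weights $\ge1$. Therefore, in the deformation, the elements of $\bo$ stay primitive, their products $x_{(n)}y$ vanish for $n\ge1$, and their $0$-th products lie in $\bo\ot\C[\hbar]/\hbar^2$. We thus get a graded first order deformation of the Lie algebra $\bo$. The Serre relations hold in it, because $\n$ is zero in their degrees. They present $\n$ by the Gabber-Kac theorem \cite[Theorem 9.11]{Kac1}, so $\n$ is undeformed. The part of degree zero acts on the $e_i$ by characters that form a basis of its dual, so it is abelian. Hence the deformation of $\bo$ is trivial. The claim follows from the universal property of $V$.

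After a change of the identification, $(Y_1,\Delta_1)$ has only components with $k\ge1$. In the equations of order $\hbar^2$, the component $k=2$ then involves only the component $k=1$ of $(Y_1,\Delta_1)$ and the component $k=2$ of $(Y_2,\Delta_2)$. Keeping just these, we get a quantization graded by degree and weight. Its cobracket is still $\delta$, which has $k=1$.

\emph{Step 3: the lifting.} Take any homogeneous lifting of $\bo$. By weight and the counit, $x_{(1)}y$ has the form \eqref{eq:n1}, and $x_{(n)}y\equiv0$ modulo $\hbar^2$ for $n\ge2$. The term of order $\hbar$ in $\Delta^+x$ is a combination of elements $u\odot v=\bD(u\cdot v)$. We remove it by changing the lift of $x$ at order $\hbar$.

Now apply $\Delta^+$ to $x_{(0)}y$. This shows that its term of order $\hbar$ is primitive. That term has weight $2$, so it lies in $\partial\bo$, which gives \eqref{eq:n0}. Skew symmetry gives $\kappa(x,y)+\kappa(y,x)=\beta(x,y)$. The root space of $\al_i+\al_j$ is spanned by $[e_i,e_j]$. Adding a multiple of $\hbar\,\partial[e_i,e_j]$ to the lift of $[e_i,e_j]$, we arrange that $\kappa(e_i,e_j)=\kappa(e_j,e_i)$. This gives \eqref{eq:n3}.

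Finally, let $\Theta x$ be the coefficient of $\hbar^2$ in $\Delta x$, once the lower terms are written with the chosen lifts. Coassociativity reads
\[
(\bD\ot1-1\ot\bD)\Theta x=\tfrac14(1\ot\delta-\delta\ot1)\delta x.
\]
The element $\frac1{12}\sum(x'\cdot x'')\odot x'''$ solves this equation. Indeed, evaluate on $\xi,\zeta,\chi\in\bo^*$. The right side gives $\frac14[\zeta,[\xi,\chi]]$. The left side gives
\[
\tfrac1{12}\big([\xi,[\zeta,\chi]]+2[\zeta,[\xi,\chi]]-[\chi,[\zeta,\xi]]\big),
\]
which is the same by the Jacobi identity. So the difference of the two solutions is killed by $\bD\ot1-1\ot\bD$, and so is its symmetric part. This symmetric part lies in the image of $\bD$, and we remove it by changing the lift at order $\hbar^2$. This proves \eqref{eq:n2}. \qed

\subsection{Formulas at first and second order}
From now on we use only that $(a_{ij})$ is symmetric and that $a_{ij}<0$ for $i\ne j$. So all conclusions hold for any numbering of the four indices.

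Write $e_{ij}=[e_i,e_j]$. For $(i,j,k)$ a cyclic permutation of $(1,2,3)$, put
\[
P_i=[e_i,e_{jk}],\qquad B_i=\beta(e_i,e_{jk}).
\]
No Serre relation affects the root space of $\al_1+\al_2+\al_3$. It is spanned by the $P_i$, with the single relation $P_1+P_2+P_3=0$. Define linear forms $\lambda_i$ on it by
\[
\lambda_i(P_i)=0,\qquad\lambda_i(P_j)=-1,\qquad\lambda_i(P_k)=1.
\]
Then $\lambda_1+\lambda_2+\lambda_3=0$. Set $u_i=\lambda_i(B_i)$.

At order $\hbar$, the identity $[z_{(0)},x_{(1)}]y=(z_{(0)}x)_{(1)}y$ for $x,y,z\in\bo$ reads
\begin{equation}\label{eq:A}
[z,\beta(x,y)]=\beta([z,x],y)+\beta(x,[z,y])+[x,\kappa(z,y)]-[\kappa(z,x),y].
\end{equation}
Taking $(z,x,y)=(h,e_i,e_j)$ with $h\in\h$ gives $[e_i,\kappa(h,e_j)]=[\kappa(h,e_i),e_j]$. So there is $\nu\in\h^*$ with $\kappa(h,e_i)=\nu(h)e_i$ for all $i$. Define a degree preserving operator on $\n$ by
\[
E_h=\beta(h,\cdot)-\nu(h).
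\]
Let $E_he_i=s_i(h)e_i$, and set $s=s_1+s_2+s_3$.

\begin{lem}\label{lem:first}
We have $u_1+u_2+u_3=-C_{123}$. Let $h=h_2-h_3$ or $h=h_4$, and put $\theta=(\al_2-\al_3)(h)/2\in\{1,0\}$. Then
\begin{align*}
&E_he_{23}=(s_2(h)+s_3(h)+\theta c_{23})e_{23},\\
&\lambda_1\big((E_h-s(h)-\theta c_{23})B_1\big)=\theta u_1(u_2+u_3).
\end{align*}
\end{lem}

\begin{proof}
Taking $(z,x,y)=(e_1,e_2,e_3)$ in \eqref{eq:A} gives
\[
B_3-B_2=c_{23}P_1-\tfrac12c_{31}P_2-\tfrac12c_{12}P_3.
\]
The cyclic permutations of this identity hold as well. Hence
\[
\lambda_1(B_3)=u_1+c_{31}+\tfrac12c_{12},\qquad\lambda_2(B_3)=u_2+c_{23}+\tfrac12c_{12},\qquad\lambda_3(B_3)=u_3.
\]
Adding these gives the first claim.

Next take $z=e_i$, $x=h$ and $y$ of degree $\al$ in \eqref{eq:A}. Since $\kappa(e_i,h)=E_he_i$, we get
\[
E_h[e_i,y]=[E_he_i,y]+[e_i,E_hy]+\al_i(h)\beta(e_i,y)-(\al_i+\al)(h)\kappa(e_i,y).
\]
By \eqref{eq:n3}, $E_h$ multiplies $e_{ij}$ by $s_i(h)+s_j(h)+\frac12(\al_i-\al_j)(h)c_{ij}$. For our two choices of $h$, we have $\al_1(h)=0$ and $\al_2(h)=-\al_3(h)=\theta$. Therefore
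\[
E_hP_1=(s(h)+\theta c_{23})P_1,\qquad E_hP_3=(s(h)-\tfrac12\theta c_{12})P_3-\theta B_3.
\]
Since $B_1\equiv u_1P_3$ modulo $\C P_1$, the left side of the last claim is
\[
-\theta u_1\big(\tfrac12c_{12}+c_{23}+\lambda_1(B_3)\big)=-\theta u_1(u_1+C_{123})=\theta u_1(u_2+u_3).\qedhere
\]
\end{proof}

We now turn to $\beta_2$. In $V$, for $x,u,v\in\bo$,
\begin{equation}\label{eq:br}
x_{(1)}(u\cdot v)=(u\cdot v)_{(1)}x=\{x;u,v\}:=\tfrac12\big([[x,u],v]+[[x,v],u]\big).
\end{equation}
The products of $\V\ot\V$ commute with the flip, so
\[
\Delta^+(x_{(1)}y)=(\Delta^+x)_{(1)}\Delta^+y+(\Delta^-x)_{(1)}\Delta^-y.
\]
Substituting \eqref{eq:n1} and \eqref{eq:n2}, we obtain
\begin{equation}\label{eq:Q}
\bD\beta_2(x,y)=\frac14(\delta x)_{(1)}\delta y+\frac1{12}\sum\{x;y',y''\}\odot y'''+\frac1{12}\sum\{y;x',x''\}\odot x''',
\end{equation}
where $(u\ot v)_{(1)}(u'\ot v')=[u,u']\ot[v,v']$. This determines $\beta_2(x,y)$ modulo $\partial\bo$.

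\begin{lem}\label{lem:second}
Let $h$ and $\theta$ be as in Lemma \ref{lem:first}. Then, in $V$,
\[
\lambda_1\big(h_{(1)}\beta_2(e_1,e_{23})-(e_1)_{(1)}\beta_2(h,e_{23})\big)=-\theta a_{23}(a_{12}+a_{13}).
\]
\end{lem}

\begin{proof}
Put $x=e_1$, $y=e_{23}$, $a=a_{23}$ and $\gamma=\gamma_2+\gamma_3$. The cocycle condition gives $\delta y=\gamma\wedge y-2a\,e_2\wedge e_3$. Hence
\begin{align*}
\sum y'\cdot y''\ot y'''={}&\gamma\cdot\gamma\ot y-\gamma\cdot y\ot\gamma+2a\,e_2\cdot e_3\ot(\gamma_3-\gamma_2)\\
&-2a(\gamma_2+2\gamma_3)\cdot e_2\ot e_3+2a(2\gamma_2+\gamma_3)\cdot e_3\ot e_2,\\
\sum x'\cdot x''\ot x'''={}&\gamma_1\cdot\gamma_1\ot e_1-\gamma_1\cdot e_1\ot\gamma_1.
\end{align*}
For $g\in\h$ and $j=2,3$, we have
\[
\{h;g,e_j\}=-\tfrac12\al_j(h)\al_j(g)e_j,\qquad\{e_1;g,e_j\}=-\tfrac12(2\al_1+\al_j)(g)e_{1j}.
\]

By \eqref{eq:Q}, the coefficient of $e_2\cdot e_3$ in $\beta_2(h,y)$ is $\theta a(a+1)/3$. The other terms of $\beta_2(h,y)$ lie in $\C\partial y+\h\cdot y$, and $x_{(1)}$ maps them into $\C P_1$. Since $\{e_1;e_2,e_3\}=\frac12(P_2-P_3)$, we get
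\begin{equation}\label{eq:s1}
\lambda_1\big(x_{(1)}\beta_2(h,y)\big)=-\theta a(a+1)/3.
\end{equation}

In $\beta_2(x,y)$, the terms of the form $\partial v$, $g\cdot v$ with $g\in\h$, and $e_1\cdot y$ are killed by $h_{(1)}$. This is because $\al_1(h)=(\al_2+\al_3)(h)=0$. Modulo such terms, the first summand of \eqref{eq:Q} contributes
\[
\frac a2\big(a_{13}\,e_3\cdot e_{12}-a_{12}\,e_2\cdot e_{13}\big),
\]
the second contributes
\[
\frac a6\big((a_{12}+2a_{13}+a+1)\,e_3\cdot e_{12}-(2a_{12}+a_{13}+a+1)\,e_2\cdot e_{13}\big),
\]
and the third contributes nothing. By \eqref{eq:br}, $h_{(1)}(e_3\cdot e_{12})=-\theta P_3$ and $h_{(1)}(e_2\cdot e_{13})=-\theta P_2$. Therefore
\begin{equation}\label{eq:s2}
\lambda_1\big(h_{(1)}\beta_2(x,y)\big)=-\theta a(a_{12}+a_{13})-\theta a(a+1)/3.
\end{equation}
Subtracting \eqref{eq:s1} from \eqref{eq:s2} proves the lemma.
\end{proof}

\subsection{Proof of Proposition \ref{prop:triangle}}
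Let $x=e_1$ and $y=e_{23}$, and let $h$ be as in Lemma \ref{lem:first}. In $\V$ we have
\[
[h_{(1)},x_{(1)}]y=(h_{(0)}x)_{(2)}y+(h_{(1)}x)_{(1)}y.
\]
Since $[h,x]=0$, the terms of order $\hbar^2$ give
\begin{align*}
&h_{(1)}\beta_2(x,y)+\beta(h,B_1)-x_{(1)}\beta_2(h,y)-\beta(x,\beta(h,y))\\
&\qquad=-2\nu(h)B_1+\beta(\beta(h,x),y)+\kappa_2(h,x)_{(2)}y+\beta_2(h,x)_{(1)}y.
\end{align*}
The last two terms lie in the vertex subalgebra of $V$ generated by $\h$, $x$ and $y$. They have weight $1$ and degree $\al_1+\al_2+\al_3$, so they are multiples of $P_1$. Substitute $\beta(h,\cdot)=E_h+\nu(h)$ and apply $\lambda_1$. By Lemmas \ref{lem:first} and \ref{lem:second}, we obtain
\begin{equation}\label{eq:key}
\theta u_1(u_2+u_3)+\nu(h)u_1=\theta a_{23}(a_{12}+a_{13}).
\end{equation}
For $h=h_2-h_3$ the right side is nonzero, so $u_1\ne0$. For $h=h_4$ we then get $\nu(h_4)=0$. The numbering of the indices is arbitrary, so $\nu=0$.

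Put $(w_1,w_2,w_3)=(a_{23},a_{31},a_{12})$. Now \eqref{eq:key} and its cyclic permutations say that $u_i(u_j+u_k)=w_i(w_j+w_k)$. Hence $u_iu_j=w_iw_j$ for $i\ne j$. As these products are nonzero, $u_i^2=w_i^2$. By Lemma \ref{lem:first},
\[
C_{123}^2=(u_1+u_2+u_3)^2=(w_1+w_2+w_3)^2.
\]
The same holds for every triple of distinct indices. \qed

\end{document}
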